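\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\KRu}{\mathrm{KRu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\hu}{\overline h}
\newcommand{\hl}{\underline h}
\DeclareMathOperator{\vol}{vol}

\title{Sharp Kantorovich-Rubinstein compactness\\ for infinitely wide shallow neural networks}
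\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartolucci, Carioni, Iglesias, Korolev, Naldi and Vigogna proved that bounds on the total variation and on a moment of order $p>1$ give compactness in the unbalanced Kantorovich-Rubinstein norm. We determine the degree of this compactness. For every separable metric space and every weight, we express the metric entropy of the weighted total variation ball through covering numbers of the space, up to a universal rescaling of the accuracy. The same formula holds for Lipschitz balls and for $1$-Wasserstein spaces, where it closes the logarithmic gap in the classical estimates. On $\R^D$ we obtain exact asymptotics: for a radial weight $\omega$, the entropy is asymptotic to $\kappa_D\,\eps^{-D}\int\omega^{-D}$, and we identify $\kappa_D$ up to a polynomial factor in $D$. As an application we find the optimal cost of compressing an infinitely wide network in this norm.
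\end{abstract}

\tableofcontents

\section{Introduction}

A shallow neural network of arbitrary width can be described by a signed measure $\mu$ on a space of parameters, through $f_\mu(x)=\int\sigma(\langle\theta,x\rangle)\dd\mu(\theta)$. For Lipschitz activations $\sigma$, Bartolucci, Carioni, Iglesias, Korolev, Naldi and Vigogna \cite{BCIKNV} proposed to compare such measures in an unbalanced Kantorovich-Rubinstein norm, denoted by $\KRu$. Their central result \cite[Thm.~3.7]{BCIKNV} concerns a complete, separable, locally compact and geodesic space $Z$ with base point $e$. It states that for $p>1$ the set
\[
B^p=\Big\{\mu:\int_Z(1+d(z,e)^p)\dd|\mu|(z)\le1\Big\}
\]
is compact in $\KRu(Z)$. From it they derive existence of minimizers, representer theorems and large data limits.

Compactness says that finitely many networks approximate all the others to accuracy $\eps$, but it does not say how many are needed. The logarithm of this number is the \emph{metric entropy}. On $\R^D$, counting the net constructed in \cite{BCIKNV} bounds it by a multiple of $\eps^{-Dp/(p-1)}\log(1/\eps)$. We will see that the true order is $\eps^{-D}$ for every $p>1$, and that $p$ enters only through the leading constant.

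Related estimates are available on compact spaces. The entropy of the Wasserstein space is at most a covering number of the underlying space times a multiple of $\log(1/\eps)$, by Bolley, Guillin and Villani \cite[Thm.~A.1]{BGV}. It is at least a multiple of a packing number, by an argument of Berger, Bochi and Peyre \cite[proof of Thm.~1.6]{BB}. The same logarithmic gap occurs in the bounds of Kolmogorov and Tikhomirov for Lipschitz functions, where it can be removed on connected spaces \cite{KT,Lorentz}. Entropy of spaces of probability measures on compacta is also the subject of the note \cite{Vol}, which we know only through its abstract. More recently, local entropy in the quadratic Wasserstein space over an interval was determined up to constants \cite{IJ}. Exact leading constants are available in Hilbert space settings, where they come from eigenvalue asymptotics \cite{AB}, but that route is not open for transport norms.

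In this paper we give a formula for the entropy which needs no geometric assumption and no regularity of the weight, and we refine it to an asymptotic equality on Euclidean spaces. To our knowledge, both results are new even for compact parameter spaces and constant weights.

\medskip
\noindent\textbf{Summary of the main contributions.} Let $B_\omega=\{\mu:\int\omega\dd|\mu|\le1\}$, and let $H(B_\omega,\eps)$ be its entropy in $\KRu$-norm.
\begin{enumerate}
\item Let $K(t)$ be the number of points needed to approximate each $z\in Z$ within distance $t\omega(z)$, see Definition~\ref{def:K}. For every separable metric space, every Borel weight $\omega\ge1$ and every $\eps>0$, we prove
\[
\int_{18\eps}^\infty K(t)\frac{\dd t}t\ \le\ H(B_\omega,\eps)\ \le\ \int_{\eps/108}^\infty K(t)\frac{\dd t}t
\]
(Theorem~\ref{thm:main}). This yields a necessary and sufficient condition for compactness, which contains \cite[Thm.~3.7]{BCIKNV}.
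\item We obtain the same formula for Lipschitz balls and for $1$-Wasserstein spaces. This closes the logarithmic gap on every compact metric space.
\item For radial weights on $\R^D$ we prove that $\eps^DH(B_\omega,\eps)\to\kappa_D\int\omega^{-D}$. The limit does not change when the $\KRu$ penalty of \cite{BCIKNV} is added to the constraint (Theorem~\ref{thm:weyl}). Up to a polynomial factor in $D$, the constant $\kappa_D$ is the reciprocal of the volume of the unit ball (Proposition~\ref{prop:kappa}).
\end{enumerate}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:setting} fixes the setting and constructs greedy sequences of parameters. In Section~\ref{sec:entropy}, we prove the entropy formula and discuss consequences and examples. In Section~\ref{sec:weyl}, we turn to exact asymptotics. Section~\ref{sec:distill} applies the results to distillation. Table~\ref{tab} collects the recurring symbols.

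\begin{table}[t]
\caption{Measures and covering quantities on $M=Z\cup\{o\}$}\label{tab}
\centering\medskip
\begin{tabular}{ll}
\hline
$\LL$ & $1$-Lipschitz functions on $M$ vanishing at $o$\\
$\F(M)$ & completion of $\M_1(Z)$ in the norm dual to $\LL$\\
$B_\omega$ & measures in $\M_1(Z)$ with $\int\omega\dd|\mu|\le1$\\
$H(C,\eps)$ & logarithm of the covering number of $C$ at radius $\eps$\\
$K(t)$, $\tau_i$ & weighted covering numbers and greedy radii of $Z$\\
$v_D$ & volume of the Euclidean unit ball of $\R^D$\\
\hline
\end{tabular}
\end{table}

\section{Weighted measures and Kantorovich-Rubinstein norms}\label{sec:setting}

\subsection{Lipschitz functions and signed measures}

Let $(M,d)$ be a separable metric space with a distinguished point $o$, and put $Z=M\setminus\{o\}$. Let $\LL$ be the set of $1$-Lipschitz functions $f:M\to\R$ with $f(o)=0$. On the space $\M_1(Z)$ of finite signed Borel measures with $\int d(z,o)\dd|\mu|<\infty$ we consider the norm
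\begin{equation}\label{eq:norm}
\|\mu\|=\sup_{f\in\LL}\int f\dd\mu .
\end{equation}
Its completion is the Lipschitz-free space $\F(M)$, see \cite{Weaver}. Mass at $o$ is disregarded, so that $\delta_o=0$ and $\|\delta_x-\delta_y\|=d(x,y)$. If $\Phi$ is a $\lambda$-Lipschitz map from $M$ to a Banach space and $\Phi(o)=0$, then $\mu\mapsto\int\Phi\dd\mu$ extends to an operator on $\F(M)$ of norm at most $\lambda$. We call it the \emph{linearization} of $\Phi$.

The \emph{unbalanced setting} of \cite{BCIKNV} is a special case. Given $Z$ with base point $e$, adjoin a point $o$ with $d(z,o)=1+d(z,e)$. Then $\LL$ consists of the $1$-Lipschitz functions on $Z$ with $|f(e)|\le1$, and \eqref{eq:norm} becomes
\[
\|\mu\|_\KRu=|\mu(Z)|+\sup\Big\{\int f\dd\mu: f\text{ is $1$-Lipschitz},\ f(e)=0\Big\}.
\]
Thus $\F(M)=\KRu(Z)$.

A \emph{weight} is a Borel function $\omega:Z\to[1,\infty)$, and $B_\omega=\{\mu\in\M_1(Z):\int\omega\dd|\mu|\le1\}$. For a subset $C$ of a normed space, $H(C,\eps)\in[0,\infty]$ is the natural logarithm of the least number of closed balls of radius $\eps$, with arbitrary centers, that cover $C$. We write $H_\omega(\LL,\eps)$ for the same quantity for $\LL$ with the distance $\sup_Z|f-g|/\omega$.

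\subsection{Weighted covering numbers and greedy sequences}

\begin{definition}[Weighted covering number]\label{def:K}
For $t>0$, let $K(t)$ be the least cardinality of a finite, possibly empty, set $S\subset Z$ such that
\[
d(z,S\cup\{o\})\le t\,\omega(z)\quad\text{for all }z\in Z .
\]
If there is no such set, $K(t)=\infty$.
\end{definition}

To treat all scales at once, we use a weighted farthest point traversal, as in the clustering algorithms of \cite{DF,Gonzalez}. Set $z_0=o$. Given $S_{i-1}=\{z_0,\dots,z_{i-1}\}$, define
\[
\tau_i=\sup_{z\in Z}\frac{d(z,S_{i-1})}{\omega(z)} .
\]
If $\tau_i$ is $0$ or $\infty$, we stop and give all later $\tau_j$ the same value. Otherwise we choose $z_i\in Z$ such that $g_i:=d(z_i,S_{i-1})$ and $\omega_i:=\omega(z_i)$ satisfy
\begin{equation}\label{eq:greedy}
\tfrac56\,\tau_i\omega_i\le g_i\le\tau_i\omega_i .
\end{equation}
The sequence $(\tau_i)$ is nonincreasing. We put
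\[
k(t)=\#\{i\ge1:\tau_i>t\},\qquad \Sigma(\eps)=\sum_{i\ge1}\log_+\frac{\tau_i}\eps=\int_\eps^\infty k(t)\frac{\dd t}t .
\]
Finally, $\pi_k:Z\to S_k$ is the Borel map sending $z$ to its nearest point of least index, so that $d(z,\pi_kz)\le\tau_{k+1}\omega(z)$.

\begin{lemma}\label{lem:greedy}
Suppose that $\tau_1<\infty$. Whenever $\tau_k>0$, the radii $\rho_i=\tau_k\omega_i/4$, $1\le i\le k$, and the map $\pi_k$ have the following properties.
\begin{itemize}
\item[(i)] $d(z_i,o)>\rho_i$, and $d(z_i,z_j)>\rho_i+\rho_j$ for $i\ne j$.
\item[(ii)] For $a\in[-1,1]^k$, the function $f=\sum_ia_i(\rho_i-d(\cdot,z_i))_+$ belongs to $\LL$, and $f(z_i)=a_i\rho_i$.
\item[(iii)] If $\pi_kz\ne o$, then $\omega(\pi_kz)\le\frac{12}5\omega(z)$.
\end{itemize}
Moreover,
\begin{equation}\label{eq:count}
k(4t)\le K(t)\le k(t)\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim in (i) follows from \eqref{eq:greedy}. Let $i<j\le k$ and $\Delta=d(z_i,z_j)$. Since $\Delta\ge g_j$, we have $\omega_j\le\frac65\Delta/\tau_k$. Furthermore,
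\[
\tfrac56\tau_i\omega_i\le g_i\le\Delta+d(z_j,S_{i-1})\le\Delta+\tau_i\omega_j ,
\]
so $\omega_i\le\frac65(\Delta/\tau_k+\omega_j)\le\frac{66}{25}\Delta/\tau_k$. Hence $\omega_i+\omega_j\le\frac{96}{25}\Delta/\tau_k<4\Delta/\tau_k$, which proves (i).

The open balls $B(z_i,\rho_i)$ are therefore disjoint and do not contain $o$. If $x\in B(z_i,\rho_i)$ and $y\in B(z_j,\rho_j)$ with $i\ne j$, then
\[
|f(x)-f(y)|\le\rho_i+\rho_j-d(x,z_i)-d(y,z_j)\le d(x,y).
\]
For any other pair of points at most one summand of $f$ is involved. This gives (ii).

If $\pi_kz=z_i$ with $i\ge1$, then $d(z,z_i)\le d(z,S_{i-1})$. Thus $\frac56\tau_i\omega_i\le g_i\le2d(z,S_{i-1})\le2\tau_i\omega(z)$, which is (iii).

If $k=k(t)$ is finite, then $\tau_{k+1}\le t$, so $\{z_1,\dots,z_k\}$ is admissible in Definition~\ref{def:K}. Conversely, let $\tau_k>4t$. By (i), an admissible set must meet each of the $k$ disjoint balls $B(z_i,\rho_i)$. This proves \eqref{eq:count}.
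\end{proof}

\section{Compactness and entropy in Kantorovich-Rubinstein norm}\label{sec:entropy}

\subsection{A triangular Lipschitz map}

The usual lower bounds test measures against bumps of a single scale, as in Lemma~\ref{lem:greedy}(ii). Bumps of different scales overlap and their Lipschitz constants add up, so they cannot simply be combined. The next lemma provides test functions for all scales together. Its proof uses single linkage clustering and the familiar device of walking around a minimum spanning tree, see e.g.\ \cite{RSL}.

\begin{lemma}\label{lem:tri}
Let $z_0=o,z_1,\dots,z_k$ be distinct points of $M$, and let $g_i=\min_{j<i}d(z_i,z_j)$. There is a $2$-Lipschitz map $F=(F_1,\dots,F_k):M\to\ell_1^k$ such that
\[
F_i(z_j)=0\quad\text{for }0\le j<i,\qquad\text{and}\qquad\prod_{i=1}^kF_i(z_i)\ge\ee^{-2k}\prod_{i=1}^kg_i .
\]
\end{lemma}

\begin{proof}
Let $S=\{z_0,\dots,z_k\}$. For $r>0$, two points of $S$ lie in the same \emph{$r$-cluster} if they are joined by a chain in $S$ with steps at most $r$. Distinct $r$-clusters are more than $r$ apart. Let $C_r(i)$ be the cluster of $z_i$. For $i\ge1$, let $r_i>0$ be the least $r$ for which $C_r(i)$ contains a point of smaller index. For each $r$, the sets $C_r(i)$ with $r_i>r$ list the clusters not containing $o$, each exactly once. Define
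\[
u_r(x)=\Big(\mathbf 1\big\{r<r_i\text{ and }d(x,C_r(i))<r/2\big\}\Big)_{i=1}^k,\qquad F(x)=\int_0^\infty u_r(x)\dd r .
\]
Then $F_i(z_i)=r_i$, and $F_i(z_j)=0$ for $j<i$.

Let $x,y\in M$ have nearest points $x',y'$ in $S$, with $a=d(x,x')\le b=d(y,y')$. If $r\le2a$, then $u_r(x)=0$. If $r>2a$, the cluster of $x'$ is the only one at distance less than $r/2$ from $x$. In that case $u_r(x)$ is a coordinate vector or zero, and is determined by this cluster. The same holds for $y$. Hence $\|u_r(x)-u_r(y)\|_1$ vanishes for $r\le2a$, is at most $1$ for $2a<r\le2b$, and is at most $2$ for $r>2b$. It vanishes again for $r>a+b+d(x,y)$, because $a+b+d(x,y)\ge\max\{2b,d(x',y')\}$. Therefore
\[
\|F(x)-F(y)\|_1\le2(b-a)+2\big(a+b+d(x,y)-2b\big)=2d(x,y).
\]

It remains to bound $\prod r_i$ from below. Let $\ell_1,\dots,\ell_k$ be the edge lengths of a minimum spanning tree of $S$. The $r$-clusters are the components of the forest formed by its edges of length at most $r$. Counting them gives $\#\{i:r_i>r\}=\#\{j:\ell_j>r\}$ for all $r$, and so $\prod r_i=\prod\ell_j$.

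The point $o$ and the points $z_i$ with $g_i>r$ are pairwise more than $r$ apart. A component of total length $\ell$ is traversed by a closed walk of length $2\ell$, so it contains at most $1+2\ell/r$ of these points. Summing over the components,
\[
\#\{i:g_i>r\}\le\#\{j:\ell_j>r\}+\frac2r\sum_{j:\,\ell_j\le r}\ell_j .
\]
We integrate against $\dd r/r$ over $(r_0,\infty)$, where $r_0$ is the smallest distance in $S$, and obtain
\[
\sum_i\log\frac{g_i}{r_0}\le\sum_j\log\frac{\ell_j}{r_0}+2\sum_j\ell_j\int_{\ell_j}^\infty\frac{\dd r}{r^2}=\sum_j\log\frac{\ell_j}{r_0}+2k .\qedhere
\]
\end{proof}

\subsection{The entropy formula}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $M$ be a separable pointed metric space, $\omega$ a weight and $\eps>0$. Let $\mathcal H$ denote either $H(B_\omega,\eps)$ or $H_\omega(\LL,\eps)$. Then, in $[0,\infty]$,
\begin{equation}\label{eq:main}
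\int_{18\eps}^\infty K(t)\frac{\dd t}t\ \le\ \Sigma(18\eps)\ \le\ \mathcal H\ \le\ \Sigma(\eps/27)\ \le\ \int_{\eps/108}^\infty K(t)\frac{\dd t}t .
\end{equation}
\end{theorem}

\begin{proof}
Any set $S$ admissible for $K(t)$ gives
\begin{equation}\label{eq:growth}
d(z,o)\le t\omega(z)+\max_{s\in S\cup\{o\}}d(s,o).
\end{equation}
Since $\omega\ge1$, it follows that $K\equiv\infty$ if $\tau_1=\infty$. In that case $B_\omega$ is unbounded, and the functions $a\,d(\cdot,o)$, $a\in[0,1]$, are at infinite distance from one another. All terms in \eqref{eq:main} are then infinite. We may thus assume $\tau_1<\infty$, and the outer inequalities follow from \eqref{eq:count}.

\emph{Lower bounds.} Let $k\ge1$ with $\tau_k>0$, and let $F$ be given by Lemma~\ref{lem:tri} for the greedy points. The matrix $G=(F_i(z_j)/\omega_j)_{i,j=1}^k$ is triangular, and \eqref{eq:greedy} gives $\det G\ge\prod_{i\le k}\frac56\ee^{-2}\tau_i$.

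The linearization of $F$ maps balls of radius $\eps$ into $\ell_1^k$-balls of radius $2\eps$. Since $B_\omega$ contains the absolutely convex hull of the measures $\delta_{z_j}/\omega_j$, its image contains the image under $G$ of the unit ball of $\ell_1^k$. Comparing volumes, at least $\det G/(2\eps)^k$ balls are needed to cover $B_\omega$.

Similarly, $\LL$ contains $\frac12\sum a_iF_i$ for every $a\in[-1,1]^k$. The map $f\mapsto(f(z_j)/\omega_j)_j$ sends these functions onto $\frac12G^{\mathsf T}[-1,1]^k$, and it sends balls of radius $\eps$ into cubes of side $2\eps$. Again at least $\det G/(2\eps)^k$ balls are needed.

As $\frac{12}5\ee^2<18$, in both cases $\mathcal H\ge\sum_{i\le k}\log(\tau_i/(18\eps))$. Taking the supremum over $k$ gives $\mathcal H\ge\Sigma(18\eps)$.

\emph{Upper bound for measures.} Put $t=\eps/3$ and $k=k(t)$. If $k=\infty$, then $\Sigma(\eps/27)=\infty$. If $k=0$, both $B_\omega$ and $\LL$ lie within distance $t$ of zero. So we assume $1\le k<\infty$, and then $\tau_{k+1}\le t<\tau_k$. We use the standard volume bound: if $U$ is the unit ball of a norm on $\R^k$, a bounded set $V$ contains a $2r$-net with at most $\vol(V+rU)/\vol(rU)$ elements.

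Identify the measures on $\{z_1,\dots,z_k\}$ with $\R^k$. Let $U$ be the unit ball of \eqref{eq:norm} in this space, and let $V=\{\nu:\sum\omega_i|\nu_i|\le1\}$. For $\mu\in B_\omega$ we have
\begin{equation}\label{eq:push}
\|\mu-(\pi_k)_\#\mu\|\le\int d(z,\pi_kz)\dd|\mu|\le\tau_{k+1},
\end{equation}
and $(\pi_k)_\#\mu\in\frac{12}5V$ by Lemma~\ref{lem:greedy}(iii). Hence a $2t$-net of $\frac{12}5V$ is an $\eps$-net of $B_\omega$.

Lemma~\ref{lem:greedy}(ii) gives $\|\nu\|\ge\frac t4\sum\omega_i|\nu_i|$, that is, $tU\subset4V$. On the other hand, $U$ contains the dipoles $(\delta_{z_i}-\delta_{\pi_{i-1}z_i})/g_i$, which form a triangular matrix with diagonal entries $1/g_i$. Thus $\vol U\ge2^k/(k!\prod g_i)$, whereas $\vol V=2^k/(k!\prod\omega_i)$. The net can therefore be chosen with at most
\[
\frac{\vol(\frac{12}5V+tU)}{\vol(tU)}\le\Big(\frac{32}{5t}\Big)^k\frac{\vol V}{\vol U}\le\prod_{i\le k}\frac{32\,g_i}{5\,t\omega_i}\le\prod_{i\le k}\frac{27\tau_i}\eps
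\]
elements. The logarithm of the last product is at most $\Sigma(\eps/27)$.

\emph{Upper bound for functions.} With the same $t$ and $k$, consider the convex sets $V'=\{(f(z_i))_{i=1}^k:f\in\LL\}$ and $U'=\prod_i[-\omega_i,\omega_i]$. Once the earlier values are fixed, $f(z_i)$ lies in an interval of length $2g_i$, so $\vol V'\le\prod2g_i$. Lemma~\ref{lem:greedy}(ii) gives $tU'\subset4V'$. With $r=5t/24$, the set $V'$ contains a $2r$-net for the norm of $U'$ with at most
\[
\frac{\vol(\frac{11}6V')}{\vol(rU')}\le\prod_{i\le k}\frac{44\,g_i}{5\,t\omega_i}\le\prod_{i\le k}\frac{27\tau_i}\eps
\]
elements. Choose a function in $\LL$ for each element. If $f,g\in\LL$ satisfy $|f(z_i)-g(z_i)|\le\frac5{12}t\omega_i$ for $i\le k$, then Lemma~\ref{lem:greedy}(iii) gives
\[
|f(z)-g(z)|\le2d(z,\pi_kz)+|f(\pi_kz)-g(\pi_kz)|\le3t\omega(z)=\eps\omega(z).
\]
The chosen functions thus form an $\eps$-net of $\LL$.
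\end{proof}

\begin{remark}
The quantity $\Sigma$ also governs the entropy of the diagonal operator with entries $\tau_i$, by a theorem of Gordon, K\"onig and Sch\"utt \cite{GKS}, and our volume comparison is modeled on that case. Upper bounds by sums of dimensions over scales go back to Lorentz \cite{Lorentz}. His method would give the upper estimate in \eqref{eq:main} with an additional constant factor. The main new ingredient is Lemma~\ref{lem:tri}, which shows that every scale contributes on every metric space.
\end{remark}

\begin{remark}[Duality]
By \eqref{eq:main}, $H(B_\omega,486\eps)\le H_\omega(\LL,\eps)\le H(B_\omega,\eps/486)$. These are the entropies of the embedding of weighted measures into $\F(M)$ and of its adjoint. Such a comparison cannot be deduced from a general principle, since a counterexample to Pietsch's duality conjecture has recently been given in \cite{OAI}.
\end{remark}

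\subsection{Consequences and examples}

We first characterize compactness. The criterion is a signed counterpart of the classical one for Wasserstein spaces \cite[Prop.~7.1.5]{AGS}.

\begin{corollary}\label{cor:compact}
In the unbalanced setting, let $Z$ be complete and separable and let $\omega$ be lower semicontinuous. The following are equivalent:
\begin{itemize}
\item[(i)] $B_\omega$ is compact in $\KRu(Z)$;
\item[(ii)] $K(t)<\infty$ for all $t>0$;
\item[(iii)] the sublevel sets of $\omega$ are compact, and $\omega(z)/d(z,e)\to\infty$ as $d(z,e)\to\infty$.
\end{itemize}
In particular, for $p\ge1$, the set $B^p$ is compact if and only if the closed balls of $Z$ are compact and either $p>1$ or $Z$ is bounded.
\end{corollary}

\begin{proof}
Assume (ii). For every $t$, the closed set $\{\omega\le R\}$ is covered by $K(t)+1$ balls of radius $tR$, so it is compact. The growth condition follows from \eqref{eq:growth}. Conversely, assume (iii). The set $\{z:d(z,o)>t\omega(z)\}$ is bounded, hence $\omega$ is bounded on it, hence it has a finite $t$-net. This net is admissible for $K(t)$.

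By \eqref{eq:growth}, condition (ii) implies that $K$ vanishes for large $t$. Theorem~\ref{thm:main} then shows that (ii) is equivalent to total boundedness of $B_\omega$. It remains to check that $B_\omega$ is closed under (iii).

Let $\mu_n\in B_\omega$ converge to $\xi\in\KRu(Z)$. The sequence is uniformly tight and bounded in variation. By Prokhorov's theorem \cite[Thm.~8.6.2]{Bogachev}, a subsequence converges narrowly to a measure $\mu$. For open sets $O$ we have $|\mu|(O)\le\liminf|\mu_n|(O)$ along this subsequence. Taking $O=\{\omega>s\}$ and integrating in $s$ gives $\mu\in B_\omega$. A function $f\in\LL$ differs from its truncation at $\pm R$ by at most $(d(\cdot,o)-R)_+\le\eta_R\,\omega$, where $\eta_R\to0$ as $R\to\infty$. Hence $\int f\dd\mu_n\to\int f\dd\mu$ along the subsequence for all $f\in\LL$, and $\xi=\mu$.
\end{proof}

Next we close the gap between the bounds of \cite{BGV} and \cite{BB} for the distance $W_1$.

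\begin{corollary}\label{cor:wass}
Let $M$ be a compact metric space. Let $N_M(t)$ and $N_{\mathcal P}(t)$ be the least numbers of closed balls of radius $t$ covering $M$ and the Wasserstein space $(\mathcal P(M),W_1)$, respectively. Then for all $\eps>0$
\[
\int_{36\eps}^\infty\big(N_M(t)-1\big)\frac{\dd t}t\le\log N_{\mathcal P}(\eps)\le\int_{\eps/130}^\infty\big(N_M(t)-1\big)\frac{\dd t}t .
\]
\end{corollary}

\begin{proof}
Take any $o\in M$ and $\omega=1$. By Kantorovich-Rubinstein duality, $\mathcal P(M)$ is isometrically a subset of $B_\omega$. Moving the centers into $\mathcal P(M)$ at most doubles the radius, so $\log N_{\mathcal P}(\eps)\le\Sigma(\eps/54)$.

The simplex with vertices $\delta_o,\delta_{z_1},\dots,\delta_{z_k}$ lies in $\mathcal P(M)$. Its volume is $2^{-k}$ times that of the absolutely convex hull used in the lower bound of Theorem~\ref{thm:main}. The same argument thus gives $\log N_{\mathcal P}(\eps)\ge\Sigma(36\eps)$.

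Finally, $S_k$ is a $\tau_{k+1}$-net of $M$ whose points are at least $\frac56\tau_k$ apart. Therefore $k(\frac{12}5t)\le N_M(t)-1\le k(t)$, and the claim follows by integration.
\end{proof}

\begin{example}
Let $\omega=1$. For the middle-thirds Cantor set, $K(t)\asymp t^{-s}$ with $s=\log2/\log3$. The entropy is then of order $\eps^{-s}$, with no logarithmic factor, although the space is totally disconnected. For $Z=\{0\}\cup\{2^{-j}:j\ge0\}$ we have $K(t)=\log_2(1/t)+O(1)$. Here the factor is present, and \eqref{eq:main} even gives the leading constant:
\[
H(B_\omega,\eps)=\frac{\log^2(1/\eps)}{2\log2}+O\big(\log(1/\eps)\big).
\]
\end{example}

\begin{example}
Let $Z$ be the infinite binary tree with edges of unit length and root $e$, which satisfies the assumptions of \cite{BCIKNV}. Let $\omega=1+d(\cdot,e)^p$ with $p>1$, and put $R=t^{-1/(p-1)}$ for small $t$. Points deeper than $C_pR$ satisfy $d(z,o)\le t\omega(z)$, so $K(t)=O(2^{C_pR}/t)$. For $j=\lfloor c_pR\rfloor$ with $c_p$ small, the vertices at depth $2j$ satisfy $t\omega<j$, and $2^j$ of them are pairwise at least $2j$ apart. Thus $K(t)\ge2^j$. We conclude that $\log H(B^p,\eps)\asymp\eps^{-1/(p-1)}$, so on this space the order of the entropy depends on $p$.
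\end{example}

\section{Exact asymptotics on Euclidean parameter spaces}\label{sec:weyl}

We now fix $D\ge1$, use the Euclidean distance on $\R^D$, and set
\[
\hu(C)=\limsup_{\eps\to0}\eps^DH(C,\eps),\qquad\hl(C)=\liminf_{\eps\to0}\eps^DH(C,\eps).
\]
As in the proof of Zador's theorem in quantization \cite{GL}, we first treat a cube by self-similarity and then localize. Transport couples neighboring cubes, but we will see that the coupling can be confined to subspaces of negligible dimension.

\begin{lemma}\label{lem:rules}
Let $C,C'$ be bounded subsets of a Banach space $Y$, let $E\subset Y$ be a finite-dimensional subspace, and let $h$ be either $\hu$ or $\hl$.
\begin{itemize}
\item[(i)] $h(TC)\le\lambda^Dh(C)$ for every linear operator $T$ of norm at most $\lambda$, where $\lambda>0$.
\item[(ii)] $h(C+C')\le(1+\eta)^D\big(h(C)+\eta^{-D}\hu(C')\big)$ for $\eta>0$. If $C'\subset E$, then $h(C+C')\le h(C)$.
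\item[(iii)] The image $[C]$ of $C$ in $Y/E$ satisfies $h([C])=h(C)$.
\item[(iv)] $H(C\cap E,\delta)\le H(C,\rho)+\dim E\cdot\log(1+4\rho/\delta)$ for all $\rho,\delta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) is immediate. For (ii), use $H(C+C',(1+\eta)\eps)\le H(C,\eps)+H(C',\eta\eps)$, and note that bounded subsets of $E$ have entropy $O(\log(1/\eps))$.

For (iii), let $\eps\le1$ and lift the centers of a minimal $\eps$-cover of $[C]$ to vectors of the same norm. Each point of $C$ is within $\eps$ of the sum of a lifted center and a vector of $E$, and the latter has norm at most $2\sup_{x\in C}\|x\|+2$. Hence $H(C,(1+\eta)\eps)\le H([C],\eps)+O(\log(1/\eps))$ for every $\eta>0$. The opposite inequality follows from (i).

For (iv), a ball of radius $\rho$ intersects $E$ within a ball of $E$ of radius $2\rho$, to which the volume bound applies.
\end{proof}

\subsection{The unit cube}

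Let $Q=[0,1]^D$ with distinguished point $0$, and let $X=\F(Q)$. Denote by $X^m$ the $\ell_1$-sum of $m$ copies of $X$, and put
\[
A=\{\nu:|\nu|(Q)\le1\}\subset X,\qquad A_m=\Big\{(\nu_1,\dots,\nu_m):\sum_j|\nu_j|(Q)\le1\Big\}\subset X^m .
\]
For the cube, $K(t)\asymp t^{-D}$ as $t\to0$. By Theorem~\ref{thm:main}, $\hl(A)>0$ and $H(A,\eps)\le C_D\eps^{-D}$ for all $\eps>0$.

\begin{lemma}\label{lem:sum}
For every $\eta>0$ there is $c_\eta$ such that $H(A_m,(1+\eta)\eps)\le m\big(H(A,\eps)+c_\eta\big)$ for all $m$ and $\eps$.
\end{lemma}

\begin{proof}
Fix an integer $q\ge1/\eta$. For $\nu\in A_m$, the integers $a_j=\lceil qm|\nu_j|(Q)\rceil$ have sum at most $(q+1)m$. There are at most $\binom{(q+2)m}m\le(\ee(q+2))^m$ such vectors $a$. For each of them, approximate $\nu_j$ in a minimal $\eps$-net of $A$ multiplied by $a_j/(qm)$. The errors add up to at most $(1+\eta)\eps$.
\end{proof}

\begin{lemma}\label{lem:glue}
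Let $M$ be either $Q$ or $\R^D\cup\{o\}$. Let $\phi_j(x)=c_j+s_jx$, $j\le m$, map $Q$ onto cubes $Q_j\subset M$ such that $0<s_j\le\lambda\omega$ on $Q_j$. There is an operator $R:X^m\to\F(M)$ of norm at most $1$ such that every $\mu\in B_\omega$ concentrated on $\bigcup_jQ_j$ can be written as
\[
\mu=\lambda R\nu+\sum_jb_j\delta_{c_j}\qquad\text{with }\nu\in A_m\text{ and }\sum_j|b_j|\le1 .
\]
\end{lemma}

\begin{proof}
Let $R_j$ be the linearization of the $1$-Lipschitz map $x\mapsto(\delta_{\phi_j(x)}-\delta_{c_j})/s_j$, and let $R\nu=\sum R_j\nu_j$. Split $\mu$ into mutually singular measures $\mu_j$ concentrated on $Q_j$. Then take $\nu_j=(s_j/\lambda)(\phi_j^{-1})_\#\mu_j$ and $b_j=\mu_j(Q_j)$.
\end{proof}

\begin{proposition}\label{prop:cube}
The limit $\kappa_D=\lim_{\eps\to0}\eps^DH(A,\eps)$ exists in $(0,\infty)$. Moreover, $\hu(A_m)\le m\kappa_D$ for all $m$, and $\hl(A_m)\ge m\kappa_D$ whenever $m$ is the $D$-th power of an integer.
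\end{proposition}

\begin{proof}
Divide $Q$ into $m=n^D$ cubes of side $1/n$. Lemma~\ref{lem:glue} with $\omega=1$ gives
\begin{equation}\label{eq:selfsim}
A\subset n^{-1}R(A_m)+(A\cap E),\qquad\dim E\le m .
\end{equation}
Fix $\eps,\eta>0$. By Lemma~\ref{lem:sum}, and by Lemma~\ref{lem:rules}(iv) with $\rho=1/n$,
\begin{align*}
H\big(A,(1+2\eta)\eps/n\big)&\le H\big(A_m,(1+\eta)\eps\big)+H(A\cap E,\eta\eps/n)\\
&\le n^D\Big(H(A,\eps)+c_\eta+C_D+\log\big(1+\tfrac4{\eta\eps}\big)\Big).
\end{align*}
Since $H(A,\cdot)$ is monotone and $(n+1)/n\to1$, it follows that
\[
\hu(A)\le(1+2\eta)^D\eps^D\Big(H(A,\eps)+c_\eta+C_D+\log\big(1+\tfrac4{\eta\eps}\big)\Big).
\]
Let $\eps\to0$ along a sequence realizing $\hl(A)$, and then let $\eta\to0$. We obtain $\hu(A)\le\hl(A)$, so the limit exists. The bound on $\hu(A_m)$ follows from Lemma~\ref{lem:sum}. The bound on $\hl(A_m)$ follows from \eqref{eq:selfsim} and Lemma~\ref{lem:rules}(i),(ii).
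\end{proof}

\subsection{The size of the constant}

Theorem~\ref{thm:main} determines $\kappa_D$ only up to a factor exponential in $D$. To do better we use a theorem of Erd\H os and Rogers \cite{ER}: for large $D$, the space $\R^D$ can be covered by closed unit balls so that no point lies in more than $\ee(D\log D+D\log\log D+4D)$ of them. Consequently, in every dimension there is such a covering with multiplicity at most $\Lambda=C_0D\log(D+1)$, where $C_0$ is absolute.

\begin{proposition}\label{prop:kappa}
There are absolute constants $c,C>0$ such that
\[
\frac c{D^3\log(D+1)}\le\kappa_Dv_D\le CD\log^2(D+1).
\]
In particular, $\kappa_D^{1/D}\sim\sqrt{D/(2\pi\ee)}$ as $D\to\infty$.
\end{proposition}

\begin{proof}
Rescale the covering to a small radius $t$. By volume, at most $\Lambda(1+4t)^D/(v_Dt^D)$ balls meet $Q$, and at least $(1-2t)^D/(v_Dt^D)$ distinct centers lie in $Q$.

For the upper bound, project onto $Q$ the centers of the balls that meet it. Let $E$ be spanned by the Dirac masses at the resulting points. Every element of $A$ is within $t$ of $A\cap E$, so Lemma~\ref{lem:rules}(iv) gives
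\[
H\big(A,(1+1/D)t\big)\le H(A\cap E,t/D)\le H(A,4t)+\dim E\cdot\log(1+16D).
\]
Multiplying by $t^D$ and letting $t\to0$, we get $(\ee^{-1}-4^{-1})\kappa_Dv_D\le\Lambda\log(1+16D)$.

For the lower bound, let $\eta=1/(6D)$ and $q=\lceil\ee^2\Lambda/\eta\rceil$. From the centers in $Q$ form $m=\lfloor(1-2t)^D/(qv_Dt^D)\rfloor$ disjoint groups $\Gamma_1,\dots,\Gamma_m$ of $q$ points each. For $u\in\prod_j\Gamma_j$, set $\mu_u=\frac1m\sum_j\delta_{u_j}\in A$.

Suppose that $H(A,\eps)\le\eta m$. Then some ball of radius $\eps$, with center $\xi\in X$, contains $\mu_u$ for at least $q^m\ee^{-\eta m}$ values of $u$. Let $u$ be uniformly distributed on these values, and put $p_y=\mathbb P(u_j=y)$ for $y\in\Gamma_j$. Subadditivity of Shannon entropy yields
\[
\sum_y\Big(p_y\log(qp_y)-p_y+\frac1q\Big)=\sum_yp_y\log(qp_y)\le\eta m .
\]
Call $y$ \emph{light} if $qp_y<\ee^2$. Every summand on the left is nonnegative, and it is at least $p_y$ when $y$ is not light. So the expected number of light points among $u_1,\dots,u_m$ is at least $(1-\eta)m$.

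Let $f_u(x)$ be the maximum of $(t-|x-u_j|)_+$ over the light $u_j$, or zero if there are none, and let $\bar f=\E f_u$. A given $x\in Q$ is within distance $t$ of at most $\Lambda$ centers. Hence, with probability at least $1-\Lambda\ee^2/q\ge1-\eta$, the $1$-Lipschitz function $f_u$ vanishes on a fixed neighborhood of $x$. It follows that $\bar f\le\eta t$ and that $\bar f$ is locally $\eta$-Lipschitz. Since $Q$ is convex, $\bar f$ is $\eta$-Lipschitz.

The function $g_u=f_u-\bar f-(f_u-\bar f)(0)$ is therefore $(1+\eta)$-Lipschitz, vanishes at $0$, and satisfies $\E g_u=0$. Consequently
\[
(1+\eta)\eps\ge\E\langle\mu_u-\xi,g_u\rangle=\E\int(f_u-\bar f)\dd\mu_u\ge(1-\eta)t-\eta t,
\]
which forces $\eps>(1-3\eta)t$. We have shown that $H(A,(1-3\eta)t)>\eta m$. Letting $t\to0$ gives $\kappa_Dv_D\ge(1-3\eta)^D\eta/q\ge\eta/(2q)$, which is the claimed bound. The last assertion follows from Stirling's formula.
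\end{proof}

\subsection{Sublevel sets of the regularizer}

We work in the unbalanced setting with $Z=\R^D$ and $e=0$. To include the full regularizer of \cite{BCIKNV}, we define for $\alpha\ge0$
\[
B_{\omega,\alpha}=\Big\{\mu\in\M_1(\R^D):\alpha\|\mu\|_\KRu+\int\omega\dd|\mu|\le1\Big\}\subset B_\omega .
\]

\begin{theorem}\label{thm:weyl}
Let $\omega(z)=\psi(|z|)$, where $\psi:[0,\infty)\to[1,\infty)$ is continuous and nondecreasing. Then for every $\alpha\ge0$
\[
\lim_{\eps\to0}\eps^DH(B_{\omega,\alpha},\eps)=\kappa_D\int_{\R^D}\omega(z)^{-D}\dd z ,
\]
whether the integral is finite or not.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We may assume that $\alpha=0$ and that the integral is finite. Let $\Omega=[-2^J,2^J]^D$ with $J\ge1$. Let $B'$ and $B''$ consist of the elements of $B_\omega$ concentrated on $\Omega$ and on its complement, so that $B_\omega\subset B'+B''$.

Divide $\Omega$ into cubic cells $P$ of side $s$. For $\lambda>0$, divide each cell into $\lceil s/(\lambda\min_P\omega)\rceil^D$ equal cubes, and let $m$ be the total number of cubes. Lemmas~\ref{lem:glue} and~\ref{lem:rules} and Proposition~\ref{prop:cube} give $\hu(B')\le\lambda^Dm\kappa_D$. As $\lambda\to0$, the factor $\lambda^Dm$ tends to $\sum_P\vol(P)(\min_P\omega)^{-D}$. Letting $s\to0$, we obtain $\hu(B')\le\kappa_D\int_\Omega\omega^{-D}$.

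To bound $\hu(B'')$ we apply Theorem~\ref{thm:main} to the space $(\R^D\setminus\Omega)\cup\{o\}$, whose inclusion in $M$ linearizes to a contraction. For $j\ge J$, consider its part in the shell $2^j\le|z|<2^{j+1}$, and let $r=t\psi(2^j)$. If $r\ge3\cdot2^j$, then $d(z,o)\le t\omega(z)$ there. Otherwise, this part contains an $r$-net with at most $(1+2^{j+2}/r)^D\le(7\cdot2^j/r)^D$ points. The weighted covering number is thus at most
\[
\frac{7^D}{t^D}\sum_{j\ge J}\frac{2^{jD}}{\psi(2^j)^D}\le\frac{C_D'}{t^D}\int_{|z|\ge2^{J-1}}\omega^{-D}\dd z .
\]
Hence $\hu(B'')\to0$ as $J\to\infty$. We apply Lemma~\ref{lem:rules}(ii), let $J\to\infty$ and then $\eta\to0$, and obtain $\hu(B_\omega)\le\kappa_D\int\omega^{-D}$.

\emph{Lower bound.} Fix $0<\gamma<\int\omega^{-D}$ and $\eta\in(0,1)$. Choose finitely many non-overlapping closed cubic cells $P$ of diameter at most $\eta$, and then $\zeta\in(0,1)$, such that
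\[
\sum_P\vol(P)\big(\max_P\omega\big)^{-D}>\gamma,\qquad\zeta\sum_P\max_Pd(\cdot,o)\le\eta .
\]
As $\lambda\to0$, the interior of each $P$ contains $(1+o(1))\vol(P)(\lambda\max_P\omega)^{-D}$ disjoint closed cubes of side $\lambda\max_P\omega$. After discarding a vanishing fraction of the cubes, their total number $m$ is a $D$-th power, and $\lambda^Dm>\gamma$ for small $\lambda$. Fix such a $\lambda$. Write the cubes as $Q_j=\phi_j(Q)$ with $\phi_j(x)=c_j+s_jx$, so that $s_j\ge\lambda\omega$ on $Q_j$.

We first exclude concentration on a few cubes. Let $A_m'=\{\nu\in A_m:|\nu_j|(Q)\le\zeta\text{ for all }j\}$. Each element of $A_m$ is the sum of an element of $A_m'$ and an element of $A_m$ with at most $1/\zeta$ nonzero components. The latter elements lie in finitely many copies of sets $A_k$ with $k\le1/\zeta$. Proposition~\ref{prop:cube} and Lemma~\ref{lem:rules}(ii) give
\begin{equation}\label{eq:spread}
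m\kappa_D\le(1+\eta)^D\big(\hl(A_m')+\eta^{-D}\kappa_D/\zeta\big).
\end{equation}

Next we decouple the cubes. Choose $\delta\in(0,1]$ so that the closed $\delta$-neighborhoods of the $Q_j$ are disjoint. Choose a finite set $S\subset Q$ with $s_jd(x,S)\le\eta\delta$ for all $x\in Q$ and all $j$. Let $E=\operatorname{span}\{\delta_x:x\in S\}\subset X$, and write $[\,\cdot\,]$ for classes modulo $E$. With $\Pi_j$ the nearest point projection onto $Q_j$, define
\[
\Phi_j(z)=\Big(1-\frac{d(z,Q_j)}\delta\Big)_+\ s_j\big[\delta_{\phi_j^{-1}(\Pi_jz)}\big]\in X/E .
\]
The cutoff is $1/\delta$-Lipschitz and takes values in $[0,1]$. The remaining factor is $1$-Lipschitz and has norm at most $\eta\delta$. Hence $\Phi_j$ is $(1+\eta)$-Lipschitz. Since the supports are disjoint and $\R^D$ is convex, so is $\Phi=(\Phi_j)_j:\R^D\to X^m/E^m$. As $\|\Phi\|\le1\le d(\cdot,o)$, this remains true on $M$ with $\Phi(o)=0$. Let $T$ be the linearization of $\Phi$.

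For $\nu\in A_m'$ and signs $a_j=\pm1$, consider
\[
\mu=\sum_ja_j\frac\lambda{s_j}(\phi_j)_\#\nu_j .
\]
Then $\int\omega\dd|\mu|\le1$ and $T\mu=\lambda(a_j[\nu_j])_j$. Each summand has total variation at most $\zeta$. Choosing the signs one after another, we can therefore ensure that $|\mu(P)|\le\zeta$ for every cell $P$. Moving the mass in each cell to one of its points then shows that
\[
\|\mu\|_\KRu\le\eta+\zeta\sum_P\max_Pd(\cdot,o)\le2\eta ,
\]
so $\mu\in(1+2\alpha\eta)B_{\omega,\alpha}$. Thus $\lambda[A_m']$ is covered by the $2^m$ images of $(1+2\alpha\eta)T(B_{\omega,\alpha})$ under changes of signs. The factor $2^m$ does not affect $\hl$, and Lemma~\ref{lem:rules}(i),(iii) gives
\[
\lambda^D\hl(A_m')\le(1+\eta)^D(1+2\alpha\eta)^D\,\hl(B_{\omega,\alpha}).
\]
We multiply \eqref{eq:spread} by $\lambda^D$, insert this estimate and let $\lambda\to0$. The result is
\[
\gamma\kappa_D\le(1+\eta)^{2D}(1+2\alpha\eta)^D\,\hl(B_{\omega,\alpha}).
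\]
Since $\eta$ and $\gamma$ were arbitrary, the proof is complete.
\end{proof}

\begin{example}
The regularizer of \cite{BCIKNV} is $G_{\alpha,\beta}(\mu)=\alpha\|\mu\|_\KRu+\beta\int(1+|z|^p)\dd|\mu|$, with $\alpha\ge0$, $\beta>0$ and $p>1$. Its unit sublevel set is $\beta^{-1}B_{\omega,\alpha/\beta}$ for $\omega=1+|z|^p$. Integrating in polar coordinates, we find
\begin{equation}\label{eq:beta}
\lim_{\eps\to0}\eps^DH\big(\{G_{\alpha,\beta}\le1\},\eps\big)=\frac{\kappa_Dv_D}{\beta^D}\,\frac Dp\,\mathrm B\Big(\frac Dp,D-\frac Dp\Big)=:c_*,
\end{equation}
where $\mathrm B$ is the Beta function. The choice $\alpha=0$, $\beta=1$ corresponds to $B^p$. As $p\downarrow1$ we have $c_*\sim\kappa_Dv_D\beta^{-D}/(p-1)$, which quantifies the loss of compactness at $p=1$ observed in \cite{BCIKNV}.
\end{example}

\section{Application to distillation}\label{sec:distill}

In distillation, a teacher network $\mu$ is replaced by a simpler student $\nu$. For parameters in $\R^D$ and an activation with Lipschitz constant $L$, duality gives
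\[
|f_\mu(x)-f_\nu(x)|\le\max\{|\sigma(0)|,L|x|\}\,\|\mu-\nu\|_\KRu .
\]
An error bound in $\KRu$ thus controls the realizations for all Lipschitz activations at once.

Suppose first that the student must be stored in $b$ bits. By \eqref{eq:beta}, the optimal worst-case $\KRu$ error over teachers with $G_{\alpha,\beta}(\mu)\le1$ is asymptotic to $(c_*/(b\log2))^{1/D}$ as $b\to\infty$. The students may be taken of finite width, because finitely supported measures are dense. If the width is limited instead, the greedy parameters can be used for every teacher.

\begin{proposition}
Suppose that $\tau_1<\infty$, and let $\mathcal S_n$ be the set of linear combinations of at most $n$ Dirac masses. Then for $n\ge1$
\[
\frac{\tau_{2n}}8\le\sup_{\mu\in B_\omega}\inf_{\nu\in\mathcal S_n}\|\mu-\nu\|\le\sup_{\mu\in B_\omega}\|\mu-(\pi_n)_\#\mu\|\le\tau_{n+1},
\]
where $\pi_n$ is the identity if the greedy sequence stops earlier.
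\end{proposition}

\begin{proof}
The upper bounds follow as in \eqref{eq:push}. For the lower bound, assume $\tau_{2n}>0$ and take $\mu=\frac1{2n}\sum_{i=1}^{2n}\delta_{z_i}/\omega_i$. Apply Lemma~\ref{lem:greedy} with $k=2n$. For $\nu\in\mathcal S_n$, at least $n$ of the balls $B(z_i,\rho_i)$ contain no atom of $\nu$. In Lemma~\ref{lem:greedy}(ii), take $a_i=1$ for these balls and $a_i=0$ for the others. Then $\int f\dd\nu=0$ and $\int f\dd\mu\ge\tau_{2n}/8$.
\end{proof}

In the worst case, therefore, $2n$ neurons fixed in advance perform as well as $n$ neurons adapted to the teacher, up to a factor $8$.

\begin{remark}
Our lower bounds concern the parameter measures. For one fixed activation the realizations can be approximated faster, as in Barron's theorem \cite{Barron}. We have not determined the exact value of $\kappa_D$, even for $D=1$.
\end{remark}

\end{document}
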